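\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\cC{{\mathcal C}}
\newcommand\hc{{\mathsf c}}
\newcommand\hs{{\mathsf s}}
\newcommand\be{{\mathbf e}}
\newcommand\om{\omega}
\newcommand\ga{\gamma}
\newcommand\si{\sigma}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}

\begin{document}
\title[Classification of measure valued solutions]
{Classification of all measure valued solutions to the homogeneous Boltzmann equation for hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For hard spheres and hard potentials, with or without angular cutoff, we prove that a measure valued solution to the homogeneous Boltzmann equation is determined by its initial datum and by its energy as a function of time. Every nondecreasing left continuous function occurs as an energy, so this describes all the solutions. We also express the energy gain through the velocity tail, and construct self-similar solutions whose energy becomes infinite in finite time.
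\end{abstract}
\maketitle

\section{Introduction}\label{s1}

We study the Boltzmann equation for a spatially homogeneous gas,
\begin{equation}\label{bol}
\partial_t f(t,v)=\int_{\RR^3}\int_{\bS^2}B(v-v_*,\si)
\{f(t,v_*')f(t,v')-f(t,v_*)f(t,v)\}\,d\si dv_*,
\end{equation}
where $v\in\RR^3$ and
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\si,\qquad
v_*'=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\si .
\]
The initial datum is a probability measure $F_0$.

For Maxwellian molecules, $F_0$ determines the solution even in classes of infinite energy, see Cannone-Karch \cite{CK} and Morimoto-Wang-Yang \cite{MWY}. The latter paper characterizes each moment condition in the Fourier space, solves \eqref{bol} in the corresponding class, and leaves the other cross sections for later study. Hard potentials behave differently. Energy can come in from infinite velocity in finite time, and each initial datum of finite energy has infinitely many solutions. Our aim is to find all of them.

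We take
\[
B=|v-v_*|^\ga\, b(\cos\theta),\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\si,\qquad 0<\ga\le1 .
\]
After the usual symmetrization, $b$ is supported in $0<\theta\le\pi/2$, and all angular integrals run over this hemisphere unless $\bS^2$ is indicated. With $\hc=\cos\frac\theta2$ and $\hs=\sin\frac\theta2$, we assume
\begin{equation}\label{ang}
b\ge b_0>0\ \mbox{ for } 0<\theta\le\frac\pi2,\qquad \beta:=\int b\,\hs\,d\si<\infty .
\end{equation}
This covers hard spheres. It also covers every hard inverse power force $r^{-p}$, $p>5$, without cutoff, since then $\ga=\frac{p-5}{p-1}$ and $b$ is of order $\theta^{-2-2s}$ with $s=\frac1{p-1}<\frac14$.

For a locally Lipschitz function $\psi$, put
\[
K\psi(v,v_*)=|v-v_*|^\ga\int b\,\{\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\}\,d\si .
\]
This function is symmetric in $(v,v_*)$, and $|K\psi|\le 2\beta\,{\rm Lip}(\psi)|v-v_*|^{1+\ga}$. A \emph{weak solution} on $[0,T)$, $0<T\le\infty$, is a weakly continuous family $F=(F_t)$ of probability measures whose energy
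\[
E_F(t)=\int|v|^2dF_t(v)
\]
is locally bounded, and which satisfies
\begin{equation}\label{weak}
\int\psi\,dF_t=\int\psi\,dF_0+\frac12\int_0^t\iint K\psi\,dF_\tau(v)dF_\tau(v_*)d\tau
\end{equation}
for all bounded Lipschitz $\psi$. By mollification it is enough to ask this for $\psi\in C^2_b$. By truncation it extends to all Lipschitz $\psi$, so the momentum is conserved.

Under angular cutoff, Mischler-Wennberg \cite{MW} and Lu \cite{Lu} showed that the energy cannot decrease, and \cite{MW} proved that the solution with constant energy is unique. Lu-Mouhot \cite{LM} extended this theory to measures. We will use the following result from their paper: if $0<\ga\le2$ and $\int b\sin^2\theta\,d\si<\infty$, every $F_0$ with finite energy has a weak solution on $[0,\infty)$ with constant energy. Without cutoff, the solution with constant energy was shown to be unique under extra regularity by Desvillettes-Mouhot \cite{DM}, under an exponential moment by Fournier-Mouhot \cite{FM}, and under a high polynomial moment by Heydecker \cite{H1}.

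On the other hand, Wennberg \cite{W} and Lu-Wennberg \cite{LW} constructed solutions with increasing energy. Such solutions also appear in the large deviations of Kac's particle system, see Heydecker \cite{H2} and Basile-Benedetto-Bertini-Caglioti \cite{BBBC}. They are obtained by compactness, and the uniqueness results above do not apply to them. It is natural to ask how much freedom they contain. For example, the direction from which the energy arrives, or the way it is shared among the fast particles, might affect the solution. We show that only the amount of energy and its time of arrival matter.

Call $(F_0,E)$ an \emph{admissible pair} if $F_0$ is a probability measure and $E:[0,T)\to[0,\infty)$ is nondecreasing and left continuous, with $E(0)=\int|v|^2dF_0$. Our main result is the following.

\begin{theo}\label{main}
Let $0<\ga\le1$ and assume \eqref{ang}. The map $F\mapsto(F_0,E_F)$ is a bijection from the set of all weak solutions on $[0,T)$ onto the set of admissible pairs.

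Moreover, let $F^n$ and $F$ be weak solutions. If $F_0^n\to F_0$ weakly and $E_{F^n}\to E_F$ almost everywhere, then $F^n_t\to F_t$ weakly for every $t\in[0,T)$.
\end{theo}

\begin{rema}
The existence part follows the construction in \cite{W,LW}. The new statement is the uniqueness for a nonconstant $E$. To our knowledge it was not known for any cross section, hard spheres included. The function $E$ may have a dense set of jumps and a singular continuous part, and it may tend to infinity as $t\to T$. Singularities with $1/2\le s<1$, which do not arise from hard inverse power forces, are not covered.
\end{rema}

The next theorem reads the free function $E$ from the tail of the solution. As in \cite{CK,MWY}, put $\lambda_\alpha=\int b\,(\hc^\alpha+\hs^\alpha-1)\,d\si$, and let
\[
\kappa=-\frac{d\lambda_\alpha}{d\alpha}\Big|_{\alpha=2}
=-\int b\,(\hc^2\log\hc+\hs^2\log\hs)\,d\si\in(0,\infty).
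\]

\begin{theo}\label{tail}
Under the same assumptions, every weak solution satisfies, for all $t\in[0,T)$,
\begin{equation}\label{flux}
E_F(t)-E_F(0)=\ga\kappa\lim_{R\to\infty}R^\ga\int_0^t\int_{|v|\ge R}|v|^2dF_\tau(v)d\tau .
\end{equation}
In particular, $\int_0^t\int|v|^\alpha dF_\tau d\tau$ is finite for $0\le\alpha<2+\ga$, and it is infinite for $\alpha=2+\ga$ whenever $E_F(t)>E_F(0)$.
\end{theo}

The tail in \eqref{flux} corresponds to the power law $|v|^{-5-\ga}$. Energy cascades with power law tails were described on the physical level, for inelastic gases, by Ben-Naim and Machta \cite{BM}.

The infinite energy theory for Maxwellian molecules grew out of the self-similar solutions of Bobylev-Cercignani \cite{BC1}. In \cite{BC2}, these authors observed that a self-similar solution for hard potentials must cease to exist at a finite time. The two theorems above yield such solutions. Write $D_\ell P$ for the image of a measure $P$ under $v\mapsto\ell v$.

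\begin{coro}\label{selfsim}
For every $a>0$ there is a probability measure $P$, with zero mean and unit energy, such that
\[
F_t=D_{\ell(t)}P,\qquad \ell(t)=(1-at)^{-1/\ga},
\]
is a weak solution for $-\infty<t<1/a$. Every such $P$ satisfies
\[
\lim_{R\to\infty}R^\ga\int_{|v|\ge R}|v|^2dP=\frac{2a}{\ga^2\kappa}.
\]
\end{coro}

\begin{proof}
We use the standard fixed point argument for semigroups, cf. \cite{EMR}. The set $\cP$ of probability measures with zero mean and energy at most $1$ is convex and weakly compact. For $P\in\cP$, let $F^P$ be the weak solution with datum $P$ and energy $\ell(t)^2$ for $0<t<1/a$. Define $t(\tau)$ by $\ell(t(\tau))=e^\tau$, and put
\[
U_\tau P=D_{e^{-\tau}}F^P_{t(\tau)},\qquad\tau\ge0 .
\]
By Theorem \ref{main}, $U_\tau$ maps $\cP$ continuously into itself.

For $\tau>0$, the family $t\mapsto D_{e^{-\tau}}F^P_{t(\tau)+e^{-\ga\tau}t}$ is a weak solution with datum $U_\tau P$ and energy $\ell(t)^2$. Uniqueness therefore gives $U_{\tau'}U_\tau=U_{\tau+\tau'}$. By the Schauder-Tychonoff theorem, the fixed points of $U_{2^{-k}}$ form a nonempty compact set, and these sets decrease with $k$. Let $P$ lie in all of them. Then $U_\tau P=P$ for dyadic $\tau$, and by continuity for all $\tau$. Hence $P$ has unit energy and $F^P_t=D_{\ell(t)}P$. The same scaling extends this solution to negative times.

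Finally, $Y(R)=\int_{|v|\ge R}|v|^2dP$ is nonincreasing, so the double integral in \eqref{flux} lies between $tY(R)$ and $t\ell(t)^2Y(R/\ell(t))$. Let $R\to\infty$, divide by $t$, and let $t\to0$. Since $(\ell^2)'(0)=2a/\ga$, we obtain the stated limit.
\end{proof}

The uniqueness in Theorem \ref{main} comes from a stability estimate. Let $X$ be the space of locally Lipschitz functions with $\psi(0)=0$ and
\[
\|\psi\|_1=\mathop{\rm ess\,sup}_{v}\frac{|\nabla\psi(v)|}{1+|v|}<\infty .
\]
On probability measures with finite energy we use the Fortet-Mourier distance
\[
dis(F,G)=\sup\Big\{\int\psi\,d(F-G)\,;\ \psi\in X,\ \|\psi\|_1\le1\Big\}.
\]

\begin{theo}\label{stab}
Let $0<\ga\le1$ and assume \eqref{ang}. There is $C>0$, depending only on $\ga$ and $b$, such that any two weak solutions on $[0,T)$ satisfy
\begin{equation}\label{stab-est}
dis(F_t,G_t)\le Ce^{C(1+\bar E)t}\Big(dis(F_0,G_0)+\mathop{\rm Var}_{[0,t]}(E_F-E_G)\Big)
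\end{equation}
for all $t<T$. Here $\bar E=\max\{E_F(t),E_G(t)\}$, and ${\rm Var}$ is the total variation.
\end{theo}

The estimates of \cite{MW,LM} rely on the moment of order $2+\ga$, which is not integrable in time when the energy increases. We argue instead by duality, as Norris \cite{N} did for Kac's model, and we use the rotation of the collision frame that goes back to Tanaka \cite{T}. Two further ingredients are needed. The first is a scale invariant gradient bound for the dual equation that involves no moment beyond the energy. The second is a Liouville theorem, proved in the manner of Choquet-Deny \cite{CD}, which shows that a solution of the dual equation looks like a multiple of $|v|^2$ at large velocity. Consequently, the only quantity that crosses infinite velocity in the duality pairing is the energy.

Theorem \ref{stab} is proved in Section \ref{s2}, and Theorems \ref{main} and \ref{tail} in Section \ref{s3}.

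\section{Proof of Theorem \ref{stab}}\label{s2}

Put $\om=1+|v|$, $\om_*=1+|v_*|$, $z=v-v_*$ and $z^\pm=\frac12(z\pm|z|\si)$. Then
\[
|z^+|=\hc|z|,\quad |z^-|=\hs|z|,\quad v'=v_*+z^+=v-z^-,\quad v_*'=v_*+z^- .
\]
For $\psi\in X$, the increment $\Delta\psi=\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)$ satisfies
\begin{equation}\label{incr}
|\Delta\psi|\le2\|\psi\|_1\,\hs\,|z|(\om+\om_*).
\end{equation}

We compare collisions with different relative velocities as follows. Given $z\ne0$ and $\tilde z$ with $|\tilde z-z|<|z|$, identify a plane containing both vectors with $\mathbb C$. Let $A$ act by multiplication by $\tilde z/z$ on this plane, and by $|\tilde z|/|z|$ on its normal. Then $A$ is a positive multiple of a rotation $O$, it depends smoothly on $\tilde z$, and
\begin{equation}\label{simil}
Az=\tilde z,\qquad \|A-I\|=\frac{|\tilde z-z|}{|z|},\qquad \tilde z^\pm(O\si)=Az^\pm(\si).
\end{equation}
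The substitution $\si\mapsto O\si$ preserves $\theta$. Together with \eqref{incr}, this shows that $K\psi$ is continuous.

For $n\ge b_0$, let $K_n$ be the operator $K$ with $|z|^\ga$ and $b$ replaced by
\[
\Phi_n(|z|)=\frac{|z|^\ga}{1+|z|^\ga/n},\qquad b_n=\min\{b,n\}.
\]
Note that $0\le r\Phi_n'(r)\le\Phi_n(r)\le\min\{r^\ga,n\}$. We write
\begin{equation}\label{split}
K_n\psi(v,v_*)=\cL_n\psi(v)+\cL_n\psi(v_*)+N_n\psi(v,v_*),\qquad \cL_n\psi(v)=K_n\psi(v,0),
\end{equation}
and omit the index when $n=\infty$. Thus, if $\psi(0)=0$,
\[
\cL\psi(v)=|v|^\ga\int b\,\{\psi(v^+)+\psi(v^-)-\psi(v)\}\,d\si,\qquad v^\pm=\frac{v\pm|v|\si}2 .
\]
Up to the factor $|v|^\ga$, this is the linearized Bobylev operator of the Maxwellian theory, now acting in the velocity variable. In particular $\cL|v|^\alpha=\lambda_\alpha|v|^{\alpha+\ga}$. If $|\vp|\le\ve$ and ${\rm Lip}(\vp)\le M$ on the ball $\{|v|\le\Lambda\}$, then on this ball
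\begin{equation}\label{cont}
|\cL\vp|\le\Lambda^\ga\int b\,\min\{4\ve,2M\Lambda\hs\}\,d\si ,
\end{equation}
and the right hand side tends to $0$ with $\ve$.

The term $N_n$ is of lower order in each variable.

\begin{lemm}\label{rem}
For $\psi\in X$ and $b_0\le n\le\infty$, we have
$|N_n\psi|\le C\|\psi\|_1(\om\om_*)^{1+\ga}$, with $C$ independent of $n$.
\end{lemm}

\begin{proof}
We may assume $\|\psi\|_1=1$ and $|v_*|\le|v|$. By \eqref{incr},
$|\cL_n\psi(v_*)|\le C\om_*^{2+\ga}\le C(\om\om_*)^{1+\ga}$. If $|v|\le2\om_*$, the same bound holds for $K_n\psi(v,v_*)$ and $\cL_n\psi(v)$.

Let $|v|>2\om_*$. Since $|\Phi_n(|z|)-\Phi_n(|v|)|\le C|v_*||v|^{\ga-1}$, replacing $\Phi_n(|z|)$ by $\Phi_n(|v|)$ costs at most $C\om_*\om^{1+\ga}$. To compare the angular integrals for $(v,v_*)$ and $(v,0)$, take $A$ as in \eqref{simil} with $Av=z$. The difference of the two increments is
\begin{align*}
&[\psi(v-Av^-)-\psi(v-v^-)]+[\psi(v_*+Av^-)-\psi(v_*+v^-)]\\
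&\qquad+[\psi(v_*+v^-)-\psi(v_*)-\psi(v^-)].
\end{align*}
The first two brackets are at most $C\hs\,\om\om_*$ in absolute value, because $|Av^--v^-|\le\hs|v_*|$. So is the third, because
\[
|\psi(x+y)-\psi(x)-\psi(y)|\le3\min\{|x|,|y|\}\big(1+\max\{|x|,|y|\}\big)\le3|y|(1+|x|).
\]
Multiplying by $\Phi_n(|v|)b_n$ and integrating in $\si$ gives the result.
\end{proof}

We next record the monotonicity of the energy, together with a bound on the tail.

\begin{lemm}\label{energy}
For every weak solution, $E_F$ is nondecreasing and left continuous. Moreover, for $t<T$ and $R>0$,
\begin{equation}\label{tail-bound}
\int_0^t\int_{|v|\ge R}|v|^2dF_\tau d\tau\le C_1R^{-\ga},
\end{equation}
where $C_1$ depends only on $\ga$, $b$ and upper bounds for $t$ and $E_F(t)$.
\end{lemm}

\begin{proof}
Take $\psi_R=\min\{|v|^2,R^2\}$, so that $\|\psi_R\|_1\le2$. By \eqref{weak} and \eqref{split}, for $t'<t$,
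\[
\int\psi_R\,d(F_t-F_{t'})=\int_{t'}^t\int\cL\psi_R\,dF_\tau d\tau+\frac12\int_{t'}^t\iint N\psi_R\,dF_\tau dF_\tau d\tau .
\]
Since $|v^+|^2+|v^-|^2=|v|^2$, we have $\cL\psi_R\ge0$. The function $N\psi_R$ vanishes for $|v|^2+|v_*|^2\le R^2$, and it is bounded by $C\om^2\om_*^2$ by Lemma \ref{rem}. Letting $R\to\infty$ gives $E_F(t)\ge E_F(t')$. Weak continuity makes $E_F$ lower semicontinuous, and hence left continuous.

If $|v|\ge2R$, the angles $\pi/3\le\theta\le\pi/2$ alone give $\cL\psi_R\ge cR^{2+\ga}$. Taking $t'=0$, we get
\[
cR^{2+\ga}\int_0^tF_\tau(\{|v|\ge2R\})\,d\tau\le E_F(t)+Ct(1+E_F(t))^2 .
\]
Summation over dyadic shells yields \eqref{tail-bound}.
\end{proof}

\subsection{The dual problem under the cutoff assumption}
For $\psi\in X$, put
\[
\|\psi\|_0=\sup_v\frac{|\psi(v)|}{1+|v|^2}\le\|\psi\|_1,\qquad \mu_n=\int b_n\,d\si .
\]
The following lemma is the main estimate. It says that a collision with a slow particle does not increase the weighted gradient, provided $\|\psi\|_0$ is small compared with it.

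\begin{lemm}\label{grad}
There are $\delta\in(0,1)$ and $C>0$, independent of $n<\infty$, with the following property. If $\psi\in X\cap C^1$, $\|\psi\|_1\le M$ and $\|\psi\|_0\le\delta M$, then $K_n\psi$ is $C^1$ in $v$ and
\begin{equation}\label{grad-est}
\big|\nabla_vK_n\psi+\mu_n\Phi_n(|z|)\nabla\psi(v)\big|\le\mu_n\Phi_n(|z|)M\om+CM\om_*^2 .
\end{equation}
\end{lemm}

\begin{proof}
Let $z\ne0$ and let $\be$ be a unit vector. For a bounded function $a(\cos\theta)\ge0$, set
\[
I(a)=\be\cdot\nabla_v\int a\,\{\psi(v')+\psi(v_*')\}\,d\si .
\]
By \eqref{simil}, the integral is $C^1$ for $z\neq0$. Applying \eqref{simil} with $\tilde z=z+h\be$ and differentiating at $h=0$, we find a matrix $A'$ with $\|A'\|\le1/|z|$ such that
\[
I(a)=\int a\,\{\nabla\psi(v')\cdot A'z^++\nabla\psi(v_*')\cdot A'z^-\}\,d\si .
\]
We use the identity from the Povzner inequality (see \cite{MW,MWY}),
\[
|v'|^2=\hc^2|v|^2+\hs^2|v_*|^2+2\hc\hs\,|v\times v_*|\cos\phi ,
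\]
where $\phi$ is the azimuth of $\si$. This identity and its analogue for $v_*'$ give $|v'|\le\hc|v|+\hs|v_*|$ and $|v_*'|\le\hs|v|+\hc|v_*|$. Hence
\[
\hc(1+|v'|)+\hs(1+|v_*'|)\le\om+2\hs\,\om_*,
\]
and
\begin{equation}\label{Ia}
|I(a)|\le M\om\int a\,d\si+2M\om_*\int a\,\hs\,d\si .
\end{equation}

Put $J=\int b_n\Delta\psi\,d\si$. The $\be$-component of the vector on the left of \eqref{grad-est} is bounded by
\begin{equation}\label{two}
\Phi_n(|z|)\Big(|I(b_n)|+\frac{|J|}{|z|}\Big).
\end{equation}
In particular, near $z=0$ we have $\nabla_vK_n\psi=O(|z|^\ga)$ and $K_n\psi=O(|z|^{1+\ga})$, so $K_n\psi$ is $C^1$ there too. Let $L\ge2$ be a constant to be fixed below.

If $|v|\le L\om_*$, then \eqref{incr} and \eqref{Ia} bound \eqref{two} by $\mu_n\Phi_n(|z|)M\om+C_LM\om_*^{1+\ga}$, as required.

Let $|v|>L\om_*$. Then $\om/4\le|z|\le\om+\om_*$, and $|\psi|\le C\delta M\om^2$ at $v,v_*,v',v_*'$. Using \eqref{incr} only for $\hs\le\ve$, we get
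\begin{equation}\label{J}
\frac{|J|}{|z|}\le CM\om\Big(\beta(\ve)+\frac\delta\ve\Big),\qquad \beta(\ve)=\int_{\hs\le\ve}b\,\hs\,d\si .
\end{equation}
To absorb this term we improve \eqref{Ia} for the constant part of $b_n$. Write $I(b_n)=I(b_n-b_0)+b_0I(1)$. Since $v_*'(\si)=v'(-\si)$, we have, with $\hat z=z/|z|$,
\[
I(1)=\be\cdot\nabla_v\int_{\bS^2}\psi(v')\,d\si=\frac12\int_{\bS^2}\nabla\psi(v')\cdot\big(\be+(\hat z\cdot\be)\si\big)\,d\si .
\]
The tangential part of $\be$ is $\nabla_\si(\be\cdot\si)$, and its divergence on $\bS^2$ is $-2\be\cdot\si$. Integrating this part by parts, we obtain
\[
I(1)=\int_{\bS^2}\big(\nabla\psi(v')\cdot\si\big)\frac{\be\cdot(\si+\hat z)}2\,d\si+\frac2{|z|}\int_{\bS^2}\psi(v')\,(\be\cdot\si)\,d\si .
\]
Now $|\nabla\psi(v')|\le M(\om_*+\hc|z|)$, and
\[
\int_{\bS^2}\hc^2d\si=2\pi,\qquad\int_{\bS^2}\Big(\frac{\be\cdot(\si+\hat z)}2\Big)^2d\si\le\frac{4\pi}3 .
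\]
The Cauchy-Schwarz inequality gives
\begin{equation}\label{gain}
|I(1)|\le M\om\Big(2\pi\sqrt{2/3}+\frac CL+C\delta\Big).
\end{equation}
Apply \eqref{Ia} to $b_n-b_0$, whose integral is $\mu_n-2\pi b_0$, and add \eqref{J} and \eqref{gain}. Then \eqref{two} is at most
\[
\Phi_n(|z|)M\om\Big[\mu_n-2\pi b_0\big(1-\sqrt{2/3}\big)+C\Big(\frac1L+\beta(\ve)+\frac\delta\ve\Big)\Big],
\]
where $C$ does not depend on $n,L,\ve,\delta$. Choose $L$ large and $\ve$ small, and then $\delta$ small, so that the square bracket is at most $\mu_n$. This proves \eqref{grad-est}.
\end{proof}

With this $\delta$, we give $X$ the equivalent norm $\|\psi\|=\max\{\|\psi\|_1,\delta^{-1}\|\psi\|_0\}$. For a probability measure $S$ with energy at most $\bar E$, define
\begin{equation}\label{dual-op}
\begin{split}
L^S_n\psi(v)&=\int\{K_n\psi(v,v_*)-K_n\psi(0,v_*)\}\,dS(v_*)\\
&=\cL_n\psi(v)+\int N_n\psi(v,v_*)\,dS(v_*).
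\end{split}
\end{equation}
The subtraction makes the integral converge, by Lemma \ref{rem}. It will be harmless because the difference of two solutions has zero mass. The function $L^S_n\psi$ is continuous and vanishes at $v=0$.

\begin{lemm}\label{step}
If $\psi\in X\cap C^1$ and $0\le h\le1/(n\mu_n)$, then $\psi+hL^S_n\psi\in X\cap C^1$ and
\[
\|\psi+hL^S_n\psi\|\le\big(1+C(1+\bar E)h\big)\|\psi\|,
\]
with $C$ independent of $n$.
\end{lemm}

\begin{proof}
Let $M=\|\psi\|$ and $\nu(v)=\mu_n\int\Phi_n(|z|)\,dS(v_*)$, so that $h\nu\le1$. By Lemma \ref{grad},
\[
|\nabla(\psi+hL^S_n\psi)|\le(1-h\nu)M\om+h\nu M\om+ChM(1+\bar E).
\]
This is the required bound for $\|\cdot\|_1$.

For $\|\cdot\|_0$, note that $|\psi(x)|\le\|\psi\|_0|x|^2+2M|x|$, as one sees by treating $|x|\le1$ and $|x|>1$ separately. Using this for $x=v^-$, we get
\[
|\psi(v^+)|+|\psi(v^-)|\le\|\psi\|_0(1+|v|^2)+2M\hs|v| .
\]
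Since $h\mu_n\Phi_n\le1$, it follows that
\[
|\psi+h\cL_n\psi|\le\|\psi\|_0(1+|v|^2)+2h\beta M|v|^{1+\ga}.
\]
By Lemma \ref{rem}, the last integral in \eqref{dual-op} is at most $CM(1+\bar E)(1+|v|^2)$. This completes the proof, because $\delta$ is fixed.
\end{proof}

\subsection{The dual problem without cutoff assumption}
For the rest of this section, fix two weak solutions $F,G$ and a time $t<T$, and put
\[
H_\tau=F_\tau-G_\tau,\qquad S_\tau=\tfrac12(F_\tau+G_\tau),\qquad L_\tau=L^{S_\tau}_\infty .
\]
By Lemma \ref{energy}, $S_\tau$ has energy at most $\bar E$ for $\tau\le t$. Fix also $g\in C^1_c(\RR^3)$ with $g(0)=0$.

\begin{lemm}\label{dual}
There is a locally Lipschitz function $\psi$ on $[0,t]\times\RR^3$ such that, for all $\tau$ and $v$,
\begin{equation}\label{dual-eq}
\psi(\tau,v)=g(v)+\int_\tau^tL_{\tau'}\psi(\tau')(v)\,d\tau',
\end{equation}
and
\begin{equation}\label{dual-bound}
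\psi(\tau)\in X,\qquad\|\psi(\tau)\|_1\le\delta^{-1}e^{C(1+\bar E)t}\|g\|_1 .
\end{equation}
\end{lemm}

\begin{proof}
For finite $n$, divide $[0,t]$ by points $\tau_k$ with mesh at most $1/(n\mu_n)$. Starting from $\psi_n(t)=g$, define backward in time
\[
\psi_n(\tau)=\psi_n(\tau_{k+1})+\int_\tau^{\tau_{k+1}}L_n^{S_{\tau'}}\psi_n(\tau_{k+1})\,d\tau',\qquad\tau_k\le\tau\le\tau_{k+1}.
\]
The integral equals $(\tau_{k+1}-\tau)L_n^{\bar S}\psi_n(\tau_{k+1})$, where $\bar S$ is the average of $S_{\tau'}$ over $[\tau,\tau_{k+1}]$. So Lemma \ref{step} gives $\|\psi_n(\tau)\|\le e^{C(1+\bar E)t}\|g\|$.

By \eqref{incr} and Lemma \ref{rem}, $|\partial_\tau\psi_n|$ is bounded by a constant times $\om^{2+\ga}$, uniformly in $n$. A subsequence therefore converges locally uniformly, and its limit $\psi$ satisfies \eqref{dual-bound}. The same two estimates allow us to pass to the limit by dominated convergence, first in $\si$ and then in $(v_*,\tau')$. This gives \eqref{dual-eq}.
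\end{proof}

\subsection{Behavior at large velocity}
At large velocity the dual equation reduces to $\partial_\tau\psi+\cL\psi=0$. For this equation we have a Liouville theorem.

\begin{lemm}\label{liouville}
Let $\Psi(y,v)$ be locally Lipschitz on $[0,\infty)\times\RR^3$, with $\Psi(y,0)=0$ and $|\nabla_v\Psi|\le M|v|$. If $\partial_y\Psi+\cL\Psi=0$, then $\Psi=c|v|^2$ for a constant $c$.
\end{lemm}

\begin{proof}
We have $|\partial_y\Psi|=|\cL\Psi|\le CM|v|^{2+\ga}$. Together with \eqref{cont}, this shows that the functions satisfying the hypotheses with a given $M$ form a compact set for locally uniform convergence. They are $C^1$ in $y$, since $\cL\Psi$ is continuous.

We first show that $\Psi$ does not depend on $y$. For $h>0$, the function $W=\Psi(y+h,v)-\Psi(y,v)$ solves the same equation, and $|W|\le C_h\min\{|v|^2,|v|^{2+\ga}\}$. Let $\alpha=2+\ga/2$, and suppose that $m=\sup W/|v|^\alpha$ is positive. Along a maximizing sequence $(y_k,v_k)$, the points $v_k$ stay in a compact subset of $\RR^3\setminus\{0\}$. Passing to a limit of $W(y_k+\cdot,\cdot)$, we may assume that $W\le m|v|^\alpha$, with equality at a point $(0,v_0)$, $v_0\ne0$. At this point $\partial_yW\le0$, while
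\[
\cL W\le m\lambda_\alpha|v_0|^{\alpha+\ga}<0,
\]
because $\alpha>2$. This contradicts the equation. Hence $W\le0$, and in the same way $W\ge0$. Thus $\Psi=\Psi(v)$ and $\cL\Psi=0$.

Next we note a strong maximum principle. Suppose that $\vp(0)=0$, $\cL\vp=0$ and $\vp\le m|v|^2$, with equality at $v_0\ne0$. Since $\cL|v|^2=0$ and $b>0$, equality holds at all the points $v_0^\pm$. These fill the sphere with diameter $[0,v_0]$. Repeating the argument at each nonzero point $p$ of this sphere, we get equality at every $x$ with $x\cdot p=|x|^2$. As $p$ varies, $x\cdot p$ takes all values between $0$ and $\frac12(x\cdot v_0+|x||v_0|)$. So equality holds on
\[
\Gamma(v_0)=\{x\,;\ 2|x|^2\le x\cdot v_0+|x||v_0|\}.
\]
This set contains the segment $[0,v_0]$, and all small positive multiples of any vector that does not point opposite to $v_0$.

Put $u=\Psi/|v|^2$, which is bounded, and let $m=\sup\{u(v)-u(v/2)\}$. Take a maximizing sequence $v_k$ and a limit $\tilde\Psi=|v|^2\tilde u$ of the functions $|v_k|^{-2}\Psi(|v_k|\,\cdot)$. Then $\vp=\tilde\Psi-4\tilde\Psi(\cdot/2)$ satisfies $\cL\vp=0$ and $\vp\le m|v|^2$, with equality at some $v_0\in\bS^2$. Equality then holds on $[0,v_0]$, so that
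\[
\tilde u(v_0)-\tilde u(2^{-j}v_0)=jm\qquad\mbox{for all }j\ge1 .
\]
Since $\tilde u$ is bounded, $m=0$. Applying this also to $-\Psi$, we conclude that $u(v)=u(v/2)$.

Therefore $u$ attains its maximum at some $v_0$ and its minimum at some $v_1$. It equals the maximum on $\Gamma(v_0)\setminus\{0\}$ and the minimum on $\Gamma(v_1)\setminus\{0\}$. These two sets intersect, so $u$ is constant.
\end{proof}

We return to the function $\psi$ of Lemma \ref{dual}. From here to the end of the section, constants may also depend on $t$, $\bar E$ and $g$, until we state otherwise. Fix a unit vector $\be$, and for $R\ge1$ put
\[
c_R(\tau)=R^{-2}\psi(\tau,R\be),\qquad\eta_R(\tau,v)=\psi(\tau,v)-c_R(\tau)|v|^2 .
\]
Then $|c_R(\tau)|\le2\|\psi(\tau)\|_1$, and $c_R$ has the derivative $c_R'(\tau)=-R^{-2}L_\tau\psi(\tau)(R\be)$.

\begin{lemm}\label{infty}
For every $\Lambda\ge1$, as $R\to\infty$,
\[
\sup_{0\le\tau\le t,\ |v|\le\Lambda R}|\eta_R(\tau,v)|=o(R^2),\qquad\sup_{0\le\tau\le t}|c_R'(\tau)|=o(R^\ga).
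\]
\end{lemm}

\begin{proof}
Extend $\psi$ by $\psi(\tau)=g$ for $\tau>t$. Then
\[
|\partial_\tau\psi+\cL\psi|\le C\om^{1+\ga}.
\]
For $\tau<t$ this follows from \eqref{dual-op} and Lemma \ref{rem}. For $\tau>t$ it holds because $g$ is Lipschitz.

Take any sequences $R_k\to\infty$ and $\tau_k\in[0,t]$, and put
\[
\Psi_k(y,v)=R_k^{-2}\psi(\tau_k+R_k^{-\ga}y,R_kv),\qquad y\ge0 .
\]
Then $|\nabla_v\Psi_k|\le C(R_k^{-1}+|v|)$ and $|\partial_y\Psi_k+\cL\Psi_k|\le CR_k^{-1}\om^{1+\ga}$. A subsequence converges locally uniformly. By \eqref{cont} and Lemma \ref{liouville}, its limit is $c|v|^2$, and $c_{R_k}(\tau_k)=\Psi_k(0,\be)\to c$. Since the sequences were arbitrary, the first assertion follows.

For the second, $\cL\psi=\cL\eta_R$ gives
\[
R^{-\ga}c_R'(\tau)=-R^{-2-\ga}\cL\eta_R(\tau)(R\be)+O(R^{-1}).
\]
The first term on the right is $-\cL\vp(\be)$ with $\vp=R^{-2}\eta_R(\tau,R\,\cdot)$. It tends to $0$ uniformly in $\tau$, by \eqref{cont} and the first assertion.
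\end{proof}

\subsection{Stability without cutoff assumption}
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $\{|v|\le1\}$ and $\chi=0$ on $\{|v|\ge2\}$. Put $\chi_R=\chi(\cdot/R)$ and take the test function
\[
\zeta=\chi_R\,\eta_R .
\]
It is Lipschitz and compactly supported in $v$, and $\|\zeta(\tau)\|_1+\|\eta_R(\tau)\|_1\le C$ uniformly in $R\ge1$. Since $F\otimes F-G\otimes G=H\otimes S+S\otimes H$ and $H_\tau$ has zero mass, \eqref{weak} gives
\begin{equation}\label{pair}
\int\zeta(t)\,dH_t-\int\zeta(0)\,dH_0=\int_0^t\int(\partial_\tau\zeta+L_\tau\zeta)\,dH_\tau d\tau .
\end{equation}
To justify the time dependence of $\zeta$, apply \eqref{weak} on the intervals of a partition and refine it. The limit can be taken because $H_\tau$ is weakly continuous and $\partial_\tau\zeta=-\chi_R(L_\tau\psi+c_R'|v|^2)$ is bounded and, for each $\tau$, continuous in $v$.

As $K|v|^2=0$, we have $L_\tau\psi=L_\tau\eta_R$. Hence
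\[
\partial_\tau\zeta+L_\tau\zeta=-c_R'\chi_R|v|^2+\cC_1+\cC_2,
\]
where
\[
\cC_1=\cL\zeta-\chi_R\cL\eta_R,\qquad
\cC_2=\int\{N\zeta-\chi_R(v)N\eta_R\}(v,v_*)\,dS_\tau(v_*).
\]
We estimate these terms using $|H_\tau|\le2S_\tau$.

The integrand in $\cC_2$ is bounded by $C\om^2\om_*^2$ and vanishes when $|v|^2+|v_*|^2\le R^2$. By dominated convergence, the contribution of $\cC_2$ to \eqref{pair} tends to $0$ as $R\to\infty$.

The term $\cC_1$ vanishes for $|v|\le R$. Fix $\Lambda>2$. For $R\le|v|\le\Lambda R$, Lemma \ref{infty} and \eqref{cont}, applied after rescaling, give $\cC_1=o(R^{2+\ga})$ uniformly in $\tau$. For $|v|\ge\Lambda R$ we have $\cC_1=\cL\zeta$ and ${\rm Lip}(\zeta(\tau))\le CR$, so that
\[
|\cC_1|\le CR|v|^{1+\ga}\le CR(\Lambda R)^{\ga-1}|v|^2 .
\]
It follows from \eqref{tail-bound} that
\[
\int_0^t\int|\cC_1|\,dS_\tau d\tau\le o(1)+\frac C\Lambda .
\]
Since $\Lambda$ is arbitrary, this contribution also tends to $0$.

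Put $\Theta=E_F-E_G$. By Lemma \ref{infty} and \eqref{tail-bound},
\[
\int_0^tc_R'\int\chi_R|v|^2dH_\tau d\tau=\int_0^tc_R'\,\Theta\,d\tau+o(R^\ga)\,O(R^{-\ga}).
\]
Finally, $c_R$ is bounded and $F_\tau,G_\tau$ have finite energy. Thus, for $\tau=0$ and $\tau=t$,
\[
\int\zeta(\tau)\,dH_\tau=\int\psi(\tau)\,dH_\tau-c_R(\tau)\Theta(\tau)+o(1).
\]
Insert all this in \eqref{pair} and integrate by parts in time. We arrive at
\[
\int g\,dH_t=\int\psi(0)\,dH_0+\int_{[0,t)}c_R\,d\Theta+o(1).
\]
Let $R\to\infty$ and use \eqref{dual-bound}. With $C$ depending only on $\ga$ and $b$, we get
\[
\Big|\int g\,dH_t\Big|\le Ce^{C(1+\bar E)t}\|g\|_1\Big(dis(F_0,G_0)+\mathop{\rm Var}_{[0,t]}\Theta\Big).
\]
Any $g\in X$ is a pointwise limit of functions in $C^1_c$ that vanish at $0$ and have $\|\cdot\|_1$ norm at most $C\|g\|_1$: multiply by $\chi_R$, mollify, and correct the value at $0$ by a multiple of $\chi$. Dominated convergence now gives \eqref{stab-est}, and Theorem \ref{stab} is proved.

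\section{Proof of Theorems \ref{main} and \ref{tail}}\label{s3}

We first show that the tail bound prevents any loss of energy in a weak limit, for almost every time.

\begin{lemm}\label{compact}
Let $F^n$ be weak solutions on $[0,T)$ with $\sup_nE_{F^n}(t)<\infty$ for every $t<T$. Then a subsequence converges weakly, for every $t$, to a weak solution $F$. Along this subsequence, $E_{F^n}\to E_F$ in $L^1_{loc}([0,T))$.
\end{lemm}

\begin{proof}
On each compact time interval the measures $F^n_t$ are tight. By \eqref{weak}, they are uniformly Lipschitz in $t$ for the bounded Lipschitz distance. The Ascoli-Arzel\`a theorem gives a limit $F$, whose energy is locally bounded. For bounded Lipschitz $\psi$, the function $K\psi$ is continuous and
\[
|K\psi|\le C_\psi|z|^\ga\int b\,\min\{1,\hs|z|\}\,d\si=o(|z|^2)\qquad\mbox{as }|z|\to\infty .
\]
Hence we can pass to the limit in \eqref{weak}. Finally, with $\psi_R=\min\{|v|^2,R^2\}$, \eqref{tail-bound} gives
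\[
\int_0^t|E_{F^n}-E_F|\,d\tau\le\int_0^t\Big|\int\psi_R\,d(F^n_\tau-F_\tau)\Big|\,d\tau+2C_1R^{-\ga}.
\]
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{energy}, $(F_0,E_F)$ is admissible for every weak solution. By Theorem \ref{stab}, the map $F\mapsto(F_0,E_F)$ is injective. It remains to construct a solution for a given admissible pair $(F_0,E)$. We will use the fact that two left continuous functions which agree almost everywhere on $(0,T)$ agree everywhere there.

Suppose first that $E$ equals a constant $E_1\ge E(0)$ on $(0,T)$. Choose $p_n\in\RR^3$ with $|p_n|^2=nE_1-(n-1)E(0)$. The measures
\[
F^n_0=\Big(1-\frac1n\Big)F_0+\frac1n\delta_{p_n}
\]
have energy $E_1$ and converge weakly to $F_0$. By the result of \cite{LM} quoted in the introduction, they have solutions with constant energy. Lemma \ref{compact} yields a solution with datum $F_0$ and energy $E_1$ for $t>0$.

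For a general $E$, put $E_n(0)=E(0)$ and $E_n(t)=E(k/n)$ for $k/n<t\le(k+1)/n$. Repeating the preceding construction on successive intervals, we get a weak solution with datum $F_0$ and energy $E_n$. Since $E_n\le E$ and $E_n\to E$ pointwise, Lemma \ref{compact} gives a solution with datum $F_0$ and energy $E$.

For the last assertion, the functions $E_{F^n}$ are nondecreasing and converge almost everywhere, so they are locally uniformly bounded. By Lemma \ref{compact}, every subsequence of $F^n$ has a further subsequence converging to a weak solution with datum $F_0$ and energy $E_F$. By uniqueness this solution is $F$. The proof of Theorem \ref{main} is complete.

\subsection{Proof of Theorem \ref{tail}}
Fix $t<T$, and define measures $m_R$ on $\RR$ by
\[
\int h\,dm_R=\int_0^t\int|v|^{2+\ga}\,h\Big(\log\frac{|v|}R\Big)\,dF_\tau d\tau .
\]
By \eqref{tail-bound}, $m_R([x,x+1])\le C$ for all $x$ and $R$. Let $m$ be a vague limit of $m_R$ along a sequence $R\to\infty$.

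Take a smooth function $h$ that vanishes near $-\infty$ and equals a constant $h_\infty$ near $+\infty$. Put $\vp_R=|v|^2h(\log(|v|/R))$. Then $\|\vp_R\|_1\le C$, and $\vp_R-h_\infty|v|^2$ is Lipschitz with compact support. Using the latter function in \eqref{weak}, we obtain
\begin{equation}\label{balance}
\begin{split}
&\int\vp_R\,d(F_t-F_0)-h_\infty\big(E_F(t)-E_F(0)\big)\\
&\qquad=\int\mathcal Jh\,dm_R+\frac12\int_0^t\iint N\vp_R\,dF_\tau dF_\tau d\tau ,
\end{split}
\end{equation}
where
\[
\mathcal Jh(x)=\int b\,\{\hc^2h(x+\log\hc)+\hs^2h(x+\log\hs)-h(x)\}\,d\si .
\]
The first and the last integrals in \eqref{balance} tend to $0$, by dominated convergence and Lemma \ref{rem}. The function $\mathcal Jh$ is continuous and vanishes near $-\infty$. It is $O(e^{-x})$ at $+\infty$, because $|\cL\vp_1|=|\cL(\vp_1-h_\infty|v|^2)|\le C|v|^{1+\ga}$. Therefore
\begin{equation}\label{limit}
\int\mathcal Jh\,dm=-h_\infty\big(E_F(t)-E_F(0)\big).
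\end{equation}

The operator $\mathcal J$ is the Fourier multiplier with symbol $\lambda_{2+i\xi}$. This symbol is smooth, its derivatives are polynomially bounded, and for $\xi\ne0$
\[
{\rm Re}\,\lambda_{2+i\xi}=\int b\,\big\{\hc^2(\cos(\xi\log\hc)-1)+\hs^2(\cos(\xi\log\hs)-1)\big\}\,d\si<0 .
\]
Taking $h\in C_c^\infty$ in \eqref{limit}, we see that the Fourier transform of the tempered distribution $m$ is supported at the origin. So $m$ has a polynomial density, which is constant because $m([x,x+1])\le C$.

Now take $h_\infty=1$. Since $\int\{h(x+a)-h(x)\}\,dx=a$, we have $\int\mathcal Jh\,dx=-\kappa$. Thus \eqref{limit} gives
\[
m=\kappa^{-1}\big(E_F(t)-E_F(0)\big)\,dx .
\]
This limit does not depend on the sequence. Consequently,
\[
R^\ga\int_0^t\int_{|v|\ge R}|v|^2dF_\tau d\tau=\int_{[0,\infty)}e^{-\ga x}\,dm_R(x)\longrightarrow\frac{E_F(t)-E_F(0)}{\ga\kappa},
\]
which is \eqref{flux}.

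The moments of order $\alpha<2+\ga$ are integrable in time by \eqref{tail-bound}. If the moment of order $2+\ga$ is integrable on $[0,t]$, the limit in \eqref{flux} is zero, and hence $E_F(t)=E_F(0)$. This completes the proof of Theorem \ref{tail}.

\end{document}
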